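\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title{Minimax-Loss Bids in Multi-Unit Auctions:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kasberger and Woodward characterize the bid that minimizes worst-case loss in the multi-unit pay-as-bid auction, and in the uniform-price auction with finitely many freely placed bid points. In each case the bid is unique and equalizes a list of regrets. I give a short proof of both results from the auction rules. The proof constructs an equalizing bid and observes that every other bid makes some regret on the list larger. For the pay-as-bid auction with freely placed bid points, I recover their characterization and show by example that the optimal bid need not be unique.
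\end{abstract}

\section{Introduction}

Government debt and electric power are traded in auctions where each participant submits a schedule of prices and quantities. A participant who cannot forecast the competing schedules may choose her own to minimize her worst-case loss relative to a best response. \citet{KW}, henceforth KW, solve this problem for arbitrary decreasing marginal values.\footnote{Statement numbers and comments on proofs refer to the arXiv version dated 29 April 2023. I have not examined the proofs in the journal version.}

Their main result has two parts. In the multi-unit pay-as-bid auction, the minimax-loss bid is unique, equalizes regret across all allocations, and is given by a backward recursion (their Theorem~1 and Corollary~2). In the uniform-price auction with $M$ freely placed bid points, the minimax-loss bid is unique and equalizes all overbidding and underbidding regrets (their Theorem~5). This paper proves both parts under the same assumptions on values.

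KW begin from an optimal bid and derive conditions that it must satisfy. They reduce loss to regret by an extreme-point theorem \citep{Winkler} and compute regret from worst-case supply curves. They then perturb the optimal bid in several directions to show that regrets are equal, and finally argue that the resulting equations have only one solution. For the uniform-price auction this last step passes through nested implicit functions.

I begin from a bid whose regrets all equal some $L$. Another bid can keep its first regret at or below $L$ only if its first price is at least as high. That restricts its next coordinate, and so on down the list, until the last regret leaves it no room to differ. This one comparison proves that the equalizing bid is optimal, that no other bid is optimal, and that the equations have no other solution. What remains is to produce an equalizing bid. The recursion does this in the pay-as-bid auction, and a single maximization does it in the uniform-price auction. The regret formulas for both formats come from one elementary lemma, and no result of KW is assumed.

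KW also assert uniqueness in the pay-as-bid auction with freely placed bid points (their Theorem~4). The optimization problem in that theorem does characterize the optimal bids, and I derive it below. It can, however, have two different solutions.

The criterion goes back to \citet{Savage}, and \citet{KS} apply it to first-price auctions. The regret formulas, the worst-case opponents, and the recursion used here are due to KW. They also draw the uniform-price bid as a staircase between two iso-loss curves and argue informally from that picture; my comparison for that auction can be read as a rigorous form of their argument. Certifying optimality by equal errors is classical in Chebyshev approximation \citep{Cheney}, and \citet{TZ} prove an equalization principle for minimax partitions of an interval. My existence argument borrows the idea of taking an extreme subsolution from the proof of \citeauthor{Tarski}'s (\citeyear{Tarski}) fixed-point theorem. None of these results is needed in the proofs.

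Section~\ref{s:model} sets out the model and Section~\ref{s:example} shows the comparison in two small cases. Section~\ref{s:loss} computes maximum loss. Sections~\ref{s:multi} and~\ref{s:constrained} treat fixed and freely placed bid points, and Section~\ref{s:conclusion} concludes. The appendix contains the proofs.

\section{Model}\label{s:model}

A quantity $Q>0$ is sold to $n\ge2$ bidders. Fix one bidder, whose marginal value $v:[0,Q]\to(0,\infty)$ is weakly decreasing. Each bidder submits a nonnegative, weakly decreasing bid function, whose values at isolated points are immaterial. The auctioneer accepts bids from the highest down until $Q$ is sold, breaking ties by any rule, possibly random. The clearing price $p$ is the last accepted bid. Thus accepted bids are at least $p$ and rejected bids are at most $p$.

If the bidder submits $b$ and wins quantity $x$, she pays $t=\int_0^x b$ in the \emph{pay-as-bid} auction and $t=px$ in the \emph{uniform-price} auction. Her utility is $u=\int_0^x v-t$.

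Her bid is a step function with $M\ge1$ bid points $(q_k,b_k)$, where
\[
0=q_0\le q_1\le\dots\le q_M\le Q,\qquad b_1\ge\dots\ge b_M\ge b_{M+1}=0 .
\]
It offers $b_k$ on $(q_{k-1},q_k)$ and zero beyond $q_M$. In the \emph{multi-unit} case each unit has size one: $Q=M$, $q_k=k$, and $v$ takes the value $v_k$ on the $k$th unit. In the \emph{bidpoint-constrained} case she chooses the quantities as well as the prices.

\subsection{Loss and regret}

The gain from replacing $b$ by a best response is called \emph{regret} when the opposing bids $b^{-i}$ are known, and \emph{loss} when only their distribution $B$ is known. The \emph{maximum loss} of $b$ is
\[
\sup_{B}\ \sup_{\tilde b}\ \mathbb E_B\bigl[u(\tilde b,b^{-i})-u(b,b^{-i})\bigr],
\]
where $B$ ranges over all distributions of opposing bids. A \emph{minimax-loss bid} minimizes this number.\footnote{It does not matter whether $\tilde b$ and $b^{-i}$ must obey the same restrictions as $b$. The upper bounds below allow arbitrary bids. The lower bounds use only one-step bids, with integer quantities in the multi-unit case.}

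The surplus available at price $p$ on quantities beyond $x$ is
\[
W(x,p)=\int_x^Q\bigl(v(y)-p\bigr)_+\,dy .
\]
This function is continuous and weakly decreasing in each argument. If $W(x,p)>0$, then $v>p$ on an interval $[0,z)$ with $z>x$. Consequently,
\begin{equation}\label{e:strict}
W(x',p')>W(x,p)\quad\text{if } W(x,p)>0,\ x'\le x,\ p'\le p,\text{ and }(x',p')\ne(x,p).
\end{equation}

\section{Illustrative example}\label{s:example}

\subsection*{Pay-as-bid auctions}

Let there be two units, each worth $9$. For bids below value, the worst regrets from winning zero, one, and two units turn out to be
\[
18-2b_1,\qquad 9+b_1-2b_2,\qquad b_1+b_2 .
\]
All three equal $8$ at the bid $(5,3)$. Suppose a bid keeps all three at or below $8$. The first gives $b_1\ge5$, the second then gives $b_2\ge3$, and the third forces equality in both.

\subsection*{Uniform-price auctions}

Let $Q=1$ and $v\equiv1$, and allow one bid point. For $b_1\le1$ the regrets are
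\[
1-b_1,\qquad q_1b_1,\qquad 1-q_1 .
\]
All three equal $\gamma^2$ at $q_1=b_1=\gamma=(\sqrt5-1)/2$. Suppose a bid keeps all three at or below $\gamma^2$. Reading from the left gives $b_1\ge\gamma$ and then $q_1\le\gamma$. Reading from the right gives $q_1\ge\gamma$ and then $b_1\le\gamma$.

\section{Loss from step bids}\label{s:loss}

Maximum loss is the largest of finitely many regrets, each attached to a corner of the bid function.

\begin{lemma}[Maximum loss]\label{l:loss}
In the pay-as-bid auction, the maximum loss of a step bid is the largest of
\begin{equation}\label{e:pab}
R_k=\sum_{j=1}^k(q_j-q_{j-1})(b_j-b_{k+1})+W(q_k,b_{k+1}),\qquad k=0,\dots,M .
\end{equation}
In the uniform-price auction, it is the largest entry of the list
\begin{equation}\label{e:upa}
W(q_0,b_1),\quad q_1b_1,\quad W(q_1,b_2),\quad q_2b_2,\quad\dots,\quad q_Mb_M,\quad W(q_M,0).
\end{equation}
\end{lemma}

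In KW's terms, the products $q_kb_k$ are overbidding regrets. The $R_k$ and the other entries of~\eqref{e:upa} are underbidding regrets.

\section{Minimax-loss bids in multi-unit auctions}\label{s:multi}

The first part of the main result holds for any fixed quantities.

\begin{theorem}[Pay-as-bid with fixed quantities]\label{t:pab}
Fix $0=q_0<q_1<\dots<q_M\le Q$. Among bids with these quantities, the pay-as-bid auction has a unique minimax-loss bid. It is the only one with $R_0=\dots=R_M$, and it is computed backward from $b_{M+1}=0$ by solving
\begin{equation}\label{e:rec}
q_k(b_k-b_{k+1})=W(q_{k-1},b_k)-W(q_k,b_{k+1}),\qquad k=M,\dots,1 .
\end{equation}
It satisfies $b_k>b_{k+1}$ and $W(q_{k-1},b_k)>0$ for $k=1,\dots,M$.
\end{theorem}

In the multi-unit case $W(k-1,p)=\sum_{j\ge k}(v_j-p)_+$, which is positive exactly when $p<v_k$. Substitution gives KW's Theorem~1 and Corollary~2.

\begin{corollary}[Multi-unit pay-as-bid]
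The minimax-loss bid vector is unique and equalizes $R_0,\dots,R_M$. It is strictly decreasing and strictly below value. It is determined by $b_M=v_M/(M+1)$ and, for $k<M$,
\[
k(b_k-b_{k+1})=(v_k-b_k)+\sum_{j=k+1}^M\bigl[(v_j-b_k)_+-(v_j-b_{k+1})_+\bigr].
\]
\end{corollary}

\section{Minimax-loss bids in bidpoint-constrained auctions}\label{s:constrained}

\subsection{Pay-as-bid auctions}

A bid that is optimal when quantities are free is also optimal for its own quantities. Theorem~\ref{t:pab} therefore yields the characterization in KW's Theorem~4.

\begin{proposition}[Constrained pay-as-bid]\label{p:pab}
Minimax-loss bids exist in the bidpoint-constrained pay-as-bid auction. They are exactly the bids that minimize $R_0$ subject to $R_0=\dots=R_M$. Each has $M$ nonempty steps and is determined by its quantities.
\end{proposition}

The further claim of that theorem, that the bid is unique, is false.

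\begin{example}[Two optimal bids]\label{x:two}
Let $Q=4$ and $M=2$, with $v=87$ on $[0,1]$ and $v=7$ on $(1,4]$. Minimax loss is $48$. It is attained by the bid points $(\tfrac12,39),(1,15)$, and also by $(1,39),(4,3)$. The first bid spends both steps on the valuable quantity, and the second uses one step to compete for the rest. Appendix~\ref{a:example} has the calculation.
\end{example}

\subsection{Uniform-price auctions}

The second part of the main result is KW's Theorem~5.

\begin{theorem}[Constrained uniform-price]\label{t:upa}
The bidpoint-constrained uniform-price auction has a unique minimax-loss bid. It is the only bid for which there is a number $L$ with
\begin{equation}\label{e:sys}
q_kb_k=W(q_{k-1},b_k)=L\quad(k=1,\dots,M),\qquad W(q_M,0)=L .
\end{equation}
Its maximum loss is $L$, and it satisfies $0<q_1<\dots<q_M<Q$ and $b_1>\dots>b_M>0$.
\end{theorem}

KW state the result as the minimization of $L$ subject to these equations; by Theorem~\ref{t:upa} that problem has a single feasible point.\footnote{The equation $W(q_M,0)=L$ appears in their proof but not in their displayed statement. It is needed, since otherwise $q_k=0$ and $b_k=v(0)$ would be feasible with $L=0$.}

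\section{Conclusion}\label{s:conclusion}

Both uniqueness results hold for the same reason. The regrets can be listed so that holding each one down bounds one more coordinate of the bid, and there is one more regret than there are coordinates. A bid that equalizes them therefore cannot be matched. With free quantities in the pay-as-bid auction there are $2M$ coordinates but only $M+1$ regrets, and uniqueness can fail. KW's other results, including their comparisons of formats and their appendix on unrestricted bid functions, are not treated here.

\appendix

\section{Omitted Proofs}

\begin{proof}[Proof of Lemma~\ref{l:loss}]
If $b$ wins $x$ at clearing price $p$, it pays $t=px+P(p)$. Here $P(p)=\int_0^Q(b-p)_+$ in the pay-as-bid auction and $P\equiv0$ in the uniform-price auction. In both cases $P$ is continuous and weakly decreasing. The numbers
\[
r_k=P(b_{k+1})+W(q_k,b_{k+1}),\qquad k=0,\dots,M,
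\]
are the $R_k$ in the first format and the $W$-entries of~\eqref{e:upa} in the second.

\emph{Upper bound.} Fix the opposing bids and the resolution of all ties, and let a deviation win $y$. If $y\le x$, it gains at most $t$. In the pay-as-bid auction $t\le P(0)\le r_M$. In the uniform-price auction either $t=0$, or $q_{k-1}<x\le q_k$ for some $k$ and $t=px\le q_kb_k$.

If $y>x$, the deviation displaces an accepted opposing bid, so it pays at least $py$. Let $k$ be the largest index with $q_k\le x$. Then $p\ge b_{k+1}$, because either $k=M$ or a bid of $b_{k+1}$ was rejected. The gain is thus at most
\[
\int_x^y v-py+t=P(p)+\int_x^y(v-p)\le P(p)+W(x,p)\le r_k .
\]
These bounds hold for every realization, hence in expectation under every $B$.

\emph{Lower bound.} Let one opponent bid $p$ for the whole supply, where $p>b_{k+1}$ differs from every $b_j$, and let the others bid zero. Then $b$ wins some $x\le q_k$ and pays at least $px+P(p)$. Bidding $p+\varepsilon$ for those $x$ units and for all further units worth more than $p$ gains at least $P(p)+W(q_k,p)-\varepsilon Q$. As $\varepsilon\downarrow0$ and $p\downarrow b_{k+1}$, this tends to $r_k$.

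Finally, in the uniform-price auction with $q_kb_k>0$, let one opponent bid above $b_1$ for quantity $Q-q_k$, with all other opposing bids zero. Then $b$ wins $q_k$ at a price of at least $b_k$. A small bid $\varepsilon>0$ for $q_k$ wins the same quantity at price $\varepsilon$, and the gain is at least $q_k(b_k-\varepsilon)$.
\end{proof}

\subsection{Analysis of pay-as-bid auctions}

\begin{proof}[Proof of Theorem~\ref{t:pab}]
\emph{Construction.} By~\eqref{e:pab},
\[
R_k-R_{k-1}=q_k(b_k-b_{k+1})-W(q_{k-1},b_k)+W(q_k,b_{k+1}),
\]
so equality of all regrets is equivalent to~\eqref{e:rec}. Suppose $b_{k+1}$ has been found and $v>b_{k+1}$ on $[0,q_k]$, as is true for $k=M$. The displayed difference is continuous, strictly increasing and unbounded in $b_k$, and it is negative at $b_k=b_{k+1}$. It therefore has exactly one zero, and $b_k>b_{k+1}$. Equation~\eqref{e:rec} gives $W(q_{k-1},b_k)>0$, so $v>b_k$ on $[0,q_{k-1}]$ and the induction continues. Call the resulting bid $b^*$ and its common regret $L$.

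\emph{Comparison.} Let $b\ne b^*$. If $b\ge b^*$, then $R_M(b)>R_M(b^*)=L$. Otherwise let $k+1$ be the first index with $b_{k+1}<b^*_{k+1}$. The sum in~\eqref{e:pab} is then at least as large for $b$ as for $b^*$, and the last term is strictly larger by~\eqref{e:strict}. So $R_k(b)>L$. By Lemma~\ref{l:loss}, $b^*$ is the unique minimax-loss bid.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:pab}]
Capping prices at $v(0)$ raises no $R_k$, so a minimax-loss bid exists by continuity and compactness. A bid with an empty step can be rewritten with strictly increasing quantities and a repeated or zero price. By Theorem~\ref{t:pab} it is not optimal. Every optimal bid thus has strictly increasing quantities, and by Theorem~\ref{t:pab} it is the only bid with those quantities and $R_0=\dots=R_M$. On bids satisfying these equations, $R_0$ is maximum loss.
\end{proof}

\subsection{Analysis of uniform-price auctions}

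\begin{proof}[Proof of Theorem~\ref{t:upa}]
\emph{Construction.} Call the entries of~\eqref{e:upa} $e_0,\dots,e_{2M}$, and list the variables as $b_1,q_1,\dots,b_M,q_M$. The $j$th variable appears only in $e_{j-1}$ and $e_j$. Lowering it if it is a price, or raising it if it is a quantity, weakly raises $e_{j-1}$ and weakly lowers $e_j$.

Consider the points $(q,b)\in[0,Q]^M\times[0,v(0)]^M$, monotone or not, at which $e_0\le\dots\le e_{2M}$. They form a compact set, which contains the point with all $q_k=0$ and all $b_k=v(0)$. Choose one that maximizes $\sum_k(q_k-b_k)$. If $e_{j-1}<e_j$, then $e_j>0$, so the $j$th variable is a price above $0$ or a quantity below $Q$. A small move of the kind just described preserves all the inequalities and increases the sum, which is impossible. Hence~\eqref{e:sys} has a solution.

\emph{Every solution is a bid.} If $L=0$, then $q_{k-1}=0$ implies $b_k>0$ and hence $q_k=0$. Starting from $q_0=0$ we reach $W(0,0)=0$, which is false. So $L>0$, and therefore $q_1>q_0$ and $q_M<Q$. Whenever $q_k>q_{k-1}$, the equality $W(q_k,b_{k+1})=W(q_{k-1},b_k)$ and~\eqref{e:strict} force $b_{k+1}<b_k$. If $k<M$, then $q_{k+1}b_{k+1}=q_kb_k$ in turn forces $q_{k+1}>q_k$.

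\emph{Comparison.} Let $(q^*,b^*)$ solve~\eqref{e:sys}, and let $(q,b)$ be any bid whose entries in~\eqref{e:upa} are all at most $L$. For $k=1,\dots,M$, property~\eqref{e:strict} and the inequality $q_kb_k\le q_k^*b_k^*$ give
\begin{align*}
q_{k-1}\le q^*_{k-1}\ &\Longrightarrow\ b_k\ge b_k^*\ \Longrightarrow\ q_k\le q_k^*,\\
b_{k+1}\le b^*_{k+1}\ &\Longrightarrow\ q_k\ge q_k^*\ \Longrightarrow\ b_k\le b_k^*.
\end{align*}
Run the first line forward from $q_0=q_0^*=0$ and the second backward from $b_{M+1}=b^*_{M+1}=0$. Together they give $(q,b)=(q^*,b^*)$. By Lemma~\ref{l:loss}, any solution of~\eqref{e:sys} is therefore the unique minimax-loss bid. In particular, there is only one solution.
\end{proof}

\section{Examples}\label{a:example}

\begin{proof}[Calculations for Example~\ref{x:two}]
By~\eqref{e:pab}, the regrets $(R_0,R_1,R_2)$ of the two bids are $(48,\,12+36,\,27+21)$ and $(48,\,36+12,\,48+0)$. Suppose some bid has all three regrets below $48$, and write $x=q_1$ and $c=b_2$. From $R_0<48$ we get $b_1>39$, so
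\[
R_1\ge x(39-c)+W(x,c),\qquad R_2\ge 39x+\int_x^4\min\{v(y),c\}\,dy .
\]

Let $x\ge1$. If $c\ge3$, then $R_2\ge39x+3(4-x)\ge48$. If $c<3$, then $R_1\ge36x+4(4-x)\ge48$.

Let $x<1$. Then $48>R_1\ge87-48x-c+3(7-c)_+$. If $c\ge7$, this gives $c>39-48x$, and
\[
R_2\ge39x+(1-x)(39-48x)+21=48+12(1-2x)^2 .
\]
If $c<7$, it gives $c>15-12x$, and
\[
R_2\ge39x+(4-x)(15-12x)=48+12(1-x)^2 .
\]
Every case is a contradiction, so minimax loss is $48$ and both bids attain it.
\end{proof}

\end{document}
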